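\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[The maximal function improves Poincar\'e inequalities]{The maximal function improves Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hardy--Littlewood maximal operator gains regularity. For $0<\alpha\le1$ and $1<p<\infty$, it maps the non-negative functions in the Triebel--Lizorkin space $F^{\alpha}_{p,\infty}$ into $F^{\alpha}_{p,1}$. In particular, the maximal function of a non-negative compactly supported function in the Zygmund class is a Sobolev function, even where the original function is nowhere differentiable. We also show that fractional Poincar\'e inequalities are not preserved at $p=1$, and that the maximal operator is unbounded on the John--Nirenberg spaces $JN_p$.
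\end{abstract}

\subjclass[2020]{42B25, 46E35, 42B35}
\keywords{Maximal function, Poincar\'e inequality, Triebel--Lizorkin space, Zygmund class}
\maketitle

\section{Introduction}

Kinnunen \cite{Kinnunen} proved that the Hardy--Littlewood maximal operator $M$ is bounded on $W^{1,p}(\R^n)$ for $p>1$. Korry \cite{Korry} showed that it is bounded on the Triebel--Lizorkin spaces $F^{\alpha}_{p,q}$ for $0<\alpha<1$ and $1<p,q<\infty$, and there are similar results for H\"older spaces \cite{Buckley} and BMO \cite{BDS}. Saari \cite{Saari} unified the Sobolev, H\"older and BMO results by showing that a Poincar\'e inequality
\begin{equation}\label{eq:classical}
\fint_Q|u-u_Q|\le \ell(Q)^{\alpha}\fint_Q g
\end{equation}
passes from the pair $(u,g)$ to the pair $(Mu,CMg)$. The endpoint gradient bound asked for by Haj\l{}asz and Onninen \cite{HO} is now also available. It is due to Kurka \cite{Kurka} on the line, to Weigt \cite{Weigt} for non-centred cubes, and to OpenAI \cite{OpenAI} and Long \cite{Long} for centred balls in the plane and in all dimensions.

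All these theorems say that $Mu$ is as regular as $u$. Less is known about whether it is more regular. The fractional maximal operator gains derivatives \cite{KS}, but there the gain is built into the scaling. For $M$ itself, the known gains concern the singular part of the derivative of a $BV$ function \cite{AP,LW}. For a general integrable function, $Mu$ need not even be approximately differentiable almost everywhere \cite{HM}.

In this paper we show that $M$ gains regularity throughout the range of the theorems of Kinnunen and Korry. A Poincar\'e inequality with $g\in L^p$ says that the normalized oscillations of $u$ around a point are \emph{bounded} over all scales. Our main result, Theorem \ref{thm:main}, says that the oscillations of $Mu$ are then \emph{summable} over all scales. In terms of function spaces,
\[
\|Mu\|_{F^{\alpha}_{p,1}}\lesssim\|u\|_{F^{\alpha}_{p,\infty}},\qquad 0<\alpha\le1,\quad 1<p<\infty,
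\]
where we assume $u\ge0$ if $\alpha=1$. Thus $M$ sends the largest space of given smoothness and integrability into the smallest Banach space of that scale. The theorem holds for the centred and non-centred operators, over cubes, balls or any symmetric convex body.

For $\alpha=1$ both sides of Kinnunen's theorem improve, since
\[
F^1_{p,1}\subsetneq W^{1,p}\subsetneq F^1_{p,\infty}.
\]
The space on the right contains functions with no weak derivative, so the maximal operator creates one. For instance, a cut-off of the Weierstrass function $2+\sum_{k\ge1}2^{-k}\cos(2^kx_1)$ has its maximal function in $W^{1,p}$ for every $1<p<\infty$.

The proof rests on a one-sided inequality. If the supremum defining $Mu(x)$ is attained at radius $r$, then no larger concentric average exceeds the one at radius $r$. Hence $u$ looks superharmonic near $x$ at all scales above $r$, and these are essentially the only scales that $Mu$ sees. For potentials of positive measures, the inequalities of Muckenhoupt and Wheeden \cite{MW} and of Wolff \cite{HW} show that the index $q$ plays no role; see also \cite{AH}. We prove a local version of this principle and apply it above the graph of the optimal radius. Integration over such regions is a classical device in differentiability theory \cite{SZ}.

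The assumption $p>1$ cannot be removed when $\alpha<1$. We show that in this case \eqref{eq:classical} with $g\in L^1$ is not even preserved with a uniform bound on the $L^1$ norm, in contrast with the results for $\alpha=1$ quoted above. The same example proves that $M$ is unbounded on $JN_p$, although the dyadic maximal operator is bounded on the dyadic version of that space \cite{KM}. We do not address target spaces with $q<1$, sign-changing functions in $F^1_{p,\infty}$, or best constants.

Section 2 contains the notation and three preliminary lemmas. The main theorem and its corollaries are in Section 3, and Section 4 treats the endpoint.

\section{Notation and preliminaries}

We measure distances in $\R^n$, $n\ge1$, in the maximum norm, so that $Q(x,r)=\{z:|z-x|<r\}$ is a cube. The side length of a cube $Q$ is $\ell(Q)$, and $\lambda Q$ is its concentric dilate. We write $u_Q=\fint_Qu$ and $t^{\pm}=\max(\pm t,0)$.

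Fix an open convex set $K=-K\subset Q(0,1)$ containing the origin, and let
\[
A_ru(x)=\fint_{x+rK}u,\qquad A_0u=u .
\]
The centred maximal function is $Mu(x)=\sup_{r>0}A_r|u|(x)$. The non-centred one is the supremum of $A_r|u|(y)$ over all $y$ and $r>0$ with $x\in y+r\overline K$. Throughout, $M$ denotes either of them. As a tool we also use the non-centred maximal operator over cubes, denoted by $\cM$. The constant in $a\lesssim b$ depends only on $n$, $K$, $\alpha$ and $p$.

The operators $A_r$ are self-adjoint and commute. Since $K$ is symmetric, they fix affine functions, and
\begin{equation}\label{eq:taylor}
|v(x)-A_rv(x)|\lesssim r^2\sup_{Q(x,r)}|\nabla^2v| .
\end{equation}
In Sections 2 and 3 we assume $0<\alpha\le1$ and $1<p<\infty$.

\begin{definition}
Let $\osc(u,Q)=\inf_P\fint_Q|u-P|$, where the infimum is over affine functions $P$. We say that $u$ and $g\ge0$ satisfy the Poincar\'e inequality of order $\alpha$ if
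\begin{equation}\label{eq:poincare}
\osc(u,Q)\le\ell(Q)^{\alpha}\fint_Qg\qquad\text{for all cubes }Q.
\end{equation}
For $1\le q\le\infty$ we set
\[
\|u\|_{\alpha,p,q}=\Big\|\,\big\|\big(2^{-k\alpha}\osc(u,Q(\cdot,2^k))\big)_{k\in\Z}\big\|_{\ell^q}\Big\|_{L^p}.
\]
\end{definition}

Clearly \eqref{eq:classical} implies \eqref{eq:poincare}. The quantity $\|u\|_p+\|u\|_{\alpha,p,q}$ is an equivalent norm on $F^{\alpha}_{p,q}(\R^n)$; see \cite[Theorem 3.5.1]{Triebel}. We use this fact only to translate our results. The spaces increase strictly with $q$, and they include the following.
\begin{itemize}
\item $F^{\alpha}_{p,2}$ is the Bessel potential space, and $F^1_{p,2}=W^{1,p}$.
\item $F^{\alpha}_{p,p}$ is the Besov space $B^{\alpha}_{p,p}$. For $\alpha<1$ this is the Sobolev--Slobodeckij space $W^{\alpha,p}$.
\item $F^{\alpha}_{p,\infty}$ consists of the $u\in L^p$ that satisfy \eqref{eq:poincare} with some $g\in L^p$. One can take for $g$ a constant multiple of $\sup_k2^{-k\alpha}\osc(u,Q(\cdot,2^k))$.
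\end{itemize}

In the proofs we work with
\[
D_ku=u-A_{2^k}u,\qquad u^{\sharp}=\sup_{k\in\Z}2^{-k\alpha}|D_ku| .
\]

\begin{lemma}\label{lem:sharp}
If \eqref{eq:poincare} holds, then $u^{\sharp}\lesssim\cM g$ almost everywhere.
\end{lemma}

\begin{proof}
Let $x$ be a Lebesgue point of $u$, and let $P_j$ be a best affine approximation of $u$ on $Q(x,2^j)$. All norms on affine functions are equivalent, so $|P_j(x)-P_{j-1}(x)|\lesssim2^{j\alpha}\cM g(x)$ and $P_j(x)\to u(x)$ as $j\to-\infty$. Hence $|u(x)-P_k(x)|\lesssim2^{k\alpha}\cM g(x)$. The same bound holds for $A_{2^k}u(x)-P_k(x)=A_{2^k}(u-P_k)(x)$.
\end{proof}

Next we split a continuous function $u\in L^p$ into smooth pieces. Let
\[
u_k=(A_{2^k})^4u,\qquad d_k=u_k-u_{k+1},
\]
and
\[
b_k(x)=b_k[u](x)=2^{-k\alpha}\fint_{Q(x,16\cdot2^k)}\big(|D_ku|+|D_{k+1}u|\big).
\]
Then $b_k\lesssim\cM u^{\sharp}$. Also $u^{\sharp}\le\cM u^{\sharp}$ everywhere, because $u^{\sharp}$ is lower semicontinuous.

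\begin{lemma}\label{lem:pieces}
For $|z-x|\le10\cdot2^k$ and $i=0,1,2$,
\begin{gather}
|\nabla^id_k(z)|\lesssim2^{k(\alpha-i)}b_k(x),\label{eq:d}\\
|u-u_k|\lesssim2^{k\alpha}\cM u^{\sharp},\qquad\fint_{Q(x,10\cdot2^k)}|u-u_k|\lesssim2^{k\alpha}b_k(x),\label{eq:rough}\\
|\nabla^2u_k(z)|\lesssim\sum_{j\ge k}2^{j(\alpha-2)}b_j(x)\lesssim2^{k(\alpha-2)}\cM u^{\sharp}(x).\label{eq:smooth}
\end{gather}
Moreover,
\begin{equation}\label{eq:osc}
\sum_k2^{-k\alpha}\osc(u,Q(x,2^k))\lesssim\sum_kb_k(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $A=A_{2^k}$ and $B=A_{2^{k+1}}$. Since
\[
A^4-B^4=(A^3+A^2B+AB^2+B^3)(A-B),
\]
we have
\begin{equation}\label{eq:Lambda}
d_k=\Lambda_k*(D_{k+1}u-D_ku),\qquad\Lambda_k=2^{-kn}\Lambda(2^{-k}\,\cdot\,).
\end{equation}
Here $\Lambda$ vanishes outside $Q(0,6)$. It is a sum of convolutions of three bounded $BV$ functions, so its derivatives up to order two are bounded. This gives \eqref{eq:d}. The identity $u-u_k=(I+A+A^2+A^3)D_ku$ gives \eqref{eq:rough}.

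Since $u\in L^p$, the functions $u_j$, $\nabla u_j$ and $\nabla^2u_j$ tend to zero uniformly as $j\to\infty$. Thus \eqref{eq:smooth} follows by summing \eqref{eq:d}. Finally, comparing $u$ with the first order Taylor polynomial of $u_k$ at $x$, we get
\[
2^{-k\alpha}\osc(u,Q(x,2^k))\lesssim\sum_{j\ge k}2^{(k-j)(2-\alpha)}b_j(x),
\]
and summing over $k$ gives \eqref{eq:osc}.
\end{proof}

For a sequence $F=(F_k)_{k\in\Z}$ of non-negative functions, define
\[
\cC F(x)=\sup_{Q(z,2^m)\ni x}\ \fint_{Q(z,2^m)}\sum_{k\le m}F_k .
\]
The next lemma is a standard tent space estimate \cite{CMS}. We include the short proof.

\begin{lemma}\label{lem:carleson}
For $1<q<\infty$,
\[
\Big\|\sum_k\fint_{Q(\cdot,16\cdot2^k)}F_k\Big\|_q\le C(n,q)\|\cC F\|_q .
\]
\end{lemma}

\begin{proof}
Let $0\le v\in L^{q'}$ and $v_k(z)=\fint_{Q(z,16\cdot2^k)}v$. By duality we have to estimate $\sum_k\int F_kv_k$.

Fix $t>0$. The cubes $Q(z,16\cdot2^k)$ with $v_k(z)>t$ have bounded size and lie in $\{\cM v>t\}$. By Vitali's lemma, there are disjoint cubes $Q_i=Q(z_i,16\cdot2^{k_i})$ among them such that whenever $v_k(z)>t$, we have $z\in Q(z_i,2^{k_i+6})$ and $k\le k_i+1$ for some $i$. Therefore
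\[
\sum_k\int_{\{v_k>t\}}F_k\lesssim\sum_i|Q_i|\inf_{Q_i}\cC F\le\int_{\{\cM v>t\}}\cC F .
\]
Integrating in $t$ gives $\sum_k\int F_kv_k\lesssim\int\cM v\,\cC F$. H\"older's inequality and the maximal theorem finish the proof.
\end{proof}

\section{Summable oscillations of the maximal function}

\begin{theorem}\label{thm:main}
Let $M$ be the centred or the non-centred maximal operator, and let $0<\alpha\le1$ and $1<p<\infty$. Suppose that $u,g\in L^p(\R^n)$ satisfy the Poincar\'e inequality \eqref{eq:poincare}. If $\alpha=1$, suppose also that $u\ge0$. Then
\[
\Big\|\sum_{k\in\Z}2^{-k\alpha}\osc\big(Mu,Q(\cdot,2^k)\big)\Big\|_p\lesssim\|g\|_p .
\]
If $\alpha=1$, then in addition $Mu\in W^{1,p}(\R^n)$ and $\|\nabla Mu\|_p\lesssim\|g\|_p$.
\end{theorem}

We will prove that every non-negative $u\in L^p$ with $u^{\sharp}\in L^p$ satisfies
\begin{equation}\label{eq:goal}
\|Mu\|_{\alpha,p,1}\lesssim\|u^{\sharp}\|_p,\qquad\text{and}\qquad\|\nabla Mu\|_p\lesssim\|u^{\sharp}\|_p\quad\text{if }\alpha=1 .
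\end{equation}
By Lemma \ref{lem:sharp}, this gives the theorem for $u\ge0$. The sign condition for $\alpha<1$ is removed at the end.

\subsection{One-sided bounds}
The first lemma does not involve the operator $M$. It says that above a Lipschitz graph, the positive and negative parts of $D_ku$ nearly balance.

\begin{lemma}\label{lem:balance}
Let $u\in L^p$ be continuous with $u^{\sharp}\in L^p$, let $\delta\ge0$ be a $1$-Lipschitz function, and let $Q=Q(z,2^m)$. Then, with either choice of sign,
\begin{multline*}
\sum_{k\le m}2^{-k\alpha}\int_{Q\cap\{\delta\le2^k\}}|D_ku|\\
\lesssim\int_{6Q}\cM u^{\sharp}+\sum_{k\le m}2^{-k\alpha}\int_{6Q\cap\{\delta\le4\cdot2^k\}}(D_ku)^{\pm}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\sigma=\max(\delta,\dist(\cdot,Q))$. Mollifying the indicator of $\{\sigma<3\cdot2^k\}$, we obtain functions $0\le\chi_k\le1$ with $|\nabla^2\chi_k|\lesssim4^{-k}$ such that $\chi_k=1$ where $\sigma\le2\cdot2^k$ and $\chi_k=0$ where $\sigma\ge4\cdot2^k$. Since $|t|=2t^{\pm}\mp t$, it suffices to prove
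\begin{equation}\label{eq:signed}
\sum_{k\le m}2^{-k\alpha}\Big|\int\chi_kD_ku\Big|\lesssim\int_{6Q}\cM u^{\sharp}.
\end{equation}

Write $u=(u-u_k)+\sum_{j=k}^{m-1}d_j+u_m$. As $D_k$ is self-adjoint,
\begin{align*}
\int\chi_kD_ku={}&\int(D_k\chi_k)(u-u_k)+\int\chi_kD_ku_m\\
&+\sum_{j=k}^{m-1}\Big(\int(D_k\chi_j)\,d_j-\int(\chi_j-\chi_k)D_kd_j\Big).
\end{align*}
For $k\le j$, we have $|D_k\chi_j|\lesssim4^{k-j}$ by \eqref{eq:taylor}, and $D_k\chi_j$ vanishes unless $2^j\le\sigma\le5\cdot2^j$. The function $\chi_j-\chi_k$ vanishes unless $2^k\le\sigma\le4\cdot2^j$. Lemma \ref{lem:pieces} and \eqref{eq:taylor} give
\[
|u-u_j|+|d_j|\lesssim2^{j\alpha}\cM u^{\sharp},\qquad|D_kd_j|+|D_ku_j|\lesssim4^{k-j}2^{j\alpha}\cM u^{\sharp}.
\]
All the integrands vanish almost everywhere outside $6Q$. Hence the left side of \eqref{eq:signed} is at most a constant times $\int_{6Q}W\cM u^{\sharp}$, where
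\[
W=\sum_{k\le m}2^{(k-m)(2-\alpha)}+\sum_{k\le j}2^{(k-j)(2-\alpha)}1_{\{2^k\le\sigma\le5\cdot2^j\}} .
\]
At each point these are convergent geometric sums, and $W\lesssim1$.
\end{proof}

\subsection{Optimal averages}
From now on, $u\ge0$ is a non-zero function with $u,u^{\sharp}\in L^p$. We assume for the moment that $u$ is smooth with bounded derivatives. Then $U=Mu$ is a positive Lipschitz function in $L^p$.

Since $A_ru\to0$ uniformly as $r\to\infty$, the supremum defining $U(x)$ is attained if we allow $r=0$. Let $r(x)$ be the smallest optimal radius. This is a lower semicontinuous function of $x$. There is a point $y(x)$ with $|y(x)-x|\le r(x)$ and $U(x)=A_{r(x)}u(y(x))$; in the centred case $y(x)=x$. With $r=r(x)$ and $y=y(x)$, we have
\begin{align}
A_\rho u(y)&\le A_ru(y)&&\text{for all }\rho\ge r,\label{eq:record}\\
U(x+z)&\ge A_ru(y+z)&&\text{for all }z\in\R^n.\label{eq:touch}
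\end{align}
The rest of the argument is the same for the two operators.

Let $p_0=(1+p)/2$ and $\varepsilon=\min(\alpha/2,1-1/p_0)$, and set
\[
H=\big(\cM\big((\cM u^{\sharp})^{p_0}\big)\big)^{1/p_0}.
\]
Then $H>0$, $\cM u^{\sharp}\le H$ and $\|H\|_p\lesssim\|u^{\sharp}\|_p$. The theorem of Coifman and Rochberg \cite{CR} states that $\cM((\cM f)^{\theta})\le C(n,\theta)(\cM f)^{\theta}$ for $0<\theta<1$. It gives
\begin{equation}\label{eq:A1}
\cM H\lesssim H .
\end{equation}
Suppose that $0<t\lesssim\rho$ and $|z-x|\lesssim\rho$, and let $\Gamma$ be the $t$-neighbourhood of $\partial(z+\rho K)$. Then $|\Gamma|\lesssim t\rho^{n-1}$ by convexity, so H\"older's inequality gives
\begin{equation}\label{eq:layer}
\rho^{-n}\int_\Gamma\cM u^{\sharp}\lesssim(t/\rho)^{\varepsilon}H(x).
\end{equation}

The next lemma spreads the inequality \eqref{eq:record} to nearby points.

\begin{lemma}\label{lem:spread}
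If $|x-x_0|+r(x_0)\le2^l$ and $l\le k$, then
\[
(D_ku(x))^-\lesssim2^{k\alpha}2^{(l-k)\varepsilon}\big(H(x)+H(x_0)\big).
\]
\end{lemma}

\begin{proof}
Let $r=r(x_0)$ and $y=y(x_0)$, so that $|y-x|\le2^l$. Define
\[
Lv=\big[A_{2^k}v(x)-A_{2^k}v(y)\big]+\big[A_rv(y)-v(x)\big].
\]
By \eqref{eq:record}, $-D_ku(x)\le Lu$. We estimate $Lu_k$ and $L(u-u_k)$ separately.

For the smooth part,
\[
Lu_k=D_ku_k(y)-D_ku_k(x)+A_ru_k(y)-u_k(y).
\]
On $Q(x,2^k)$ we have $|\nabla D_ku_k|=|D_k\nabla u_k|\lesssim2^{k(\alpha-1)}H(x)$ by \eqref{eq:smooth}. Together with \eqref{eq:taylor}, this gives $|Lu_k|\lesssim2^{k\alpha}2^{l-k}H(x)$.

Now let $v=u-u_k$. The first bracket in $Lv$ involves only the values of $v$ within distance $2^l$ of $\partial(x+2^kK)$. By \eqref{eq:rough} and \eqref{eq:layer}, its modulus is at most a constant times $2^{k\alpha}2^{(l-k)\varepsilon}H(x)$.

For the second bracket, write $v=(u-u_l)+\sum_{j=l}^{k-1}d_j$. Since $y+rK\subset Q(x_0,2r)$ if $r>0$, and $y=x_0$ if $r=0$, estimate \eqref{eq:rough} gives
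\[
|A_r(u-u_l)(y)|+|(u-u_l)(x)|\lesssim2^{l\alpha}\big(H(x_0)+H(x)\big).
\]
For $j\ge l$, estimate \eqref{eq:d} gives
\[
|A_rd_j(y)-d_j(x)|\lesssim2^l2^{j(\alpha-1)}H(x)\le2^{l\alpha}H(x).
\]
It remains to note that $(1+k-l)2^{l\alpha}\lesssim2^{k\alpha}2^{(l-k)\varepsilon}$.
\end{proof}

\subsection{Scales above the optimal radius}
The full sum $\sum_kb_k(x)$ is not controlled by $u^{\sharp}$. The main step of the proof is that its part above the optimal radius,
\[
G(x)=\sum_{k:\ 2^k\ge r(x)}b_k(x),
\]
is controlled.

\begin{lemma}\label{lem:key}
We have $\|G\|_p\lesssim\|H\|_p$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. The set $E_\lambda=\{H\le\lambda\}$ is not empty, and
\[
\delta(x)=\tfrac1{17}\inf_{x_0\in E_\lambda}\big(|x-x_0|+r(x_0)\big)
\]
is $1$-Lipschitz. If $\delta(x)\le4\cdot2^k$, then
\[
2^{-k\alpha}(D_ku(x))^-\lesssim(2^{-k}\delta(x))^{\varepsilon}(H(x)+\lambda).
\]
Indeed, when $17\delta(x)<2^k$, this follows by applying Lemma \ref{lem:spread} for all $l\le k$ with $2^l>17\delta(x)$. Otherwise it follows from the bound $2^{-k\alpha}|D_ku|\le H$. Taking the geometric mean with this last bound and summing, we get
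\begin{equation}\label{eq:negative}
\sum_{k:\ \delta(x)\le4\cdot2^k}2^{-k\alpha}(D_ku(x))^-\lesssim H(x)+\sqrt{\lambda H(x)} .
\end{equation}

Let $F_k=2^{-k\alpha}|D_ku|1_{\{\delta\le2^k\}}$, and consider a cube $Q=Q(z,2^m)$. If $\delta>2^m$ on $Q$, then $F_k=0$ on $Q$ for all $k\le m$. Otherwise $E_\lambda$ meets $19Q$. In that case \eqref{eq:A1} shows that
\[
a:=\fint_{6Q}H\lesssim\min(\lambda,H(x))\qquad\text{for all }x\in Q.
\]
By Lemma \ref{lem:balance} and \eqref{eq:negative},
\[
\fint_Q\sum_{k\le m}F_k\lesssim a+\sqrt{\lambda a}\lesssim\sqrt{\lambda a}.
\]
We conclude that
\[
\cC F\lesssim\lambda\min(1,H/\lambda)^{1/2}.
\]

If $x\in E_\lambda$ and $2^k\ge r(x)$, then $\delta\le2^k$ on $Q(x,16\cdot2^k)$. Therefore $G\lesssim\sum_k\fint_{Q(\cdot,16\cdot2^k)}F_k$ on $E_\lambda$. Lemma \ref{lem:carleson} with $q=4p$ now gives
\[
\int_{E_\lambda}G^{4p}\lesssim\lambda^{4p}\int\min(1,H/\lambda)^{2p}.
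\]
Finally, we use $G^p\le\lambda^p+\lambda^{-3p}G^{4p}$ on the set $\{\lambda/2<H\le\lambda\}$ and sum over $\lambda\in2^{\Z}$. This yields
\[
\int G^p\lesssim\int H^p+\int\sum_{\lambda\in2^{\Z}}\lambda^p\min(1,H/\lambda)^{2p}\lesssim\int H^p.\qedhere
\]
\end{proof}

\subsection{Scales below the optimal radius}
Averaging at radius $r$ suppresses the scales below $r$. This leads to the following pointwise bounds.

\begin{lemma}\label{lem:pointwise}
We have
\[
\sum_k2^{-k\alpha}(D_kU)^+\lesssim H+G .
\]
If $\alpha=1$, then also $|\nabla U|\lesssim H+G$ almost everywhere.
\end{lemma}

\begin{proof}
Fix $x$, and let $r=r(x)$, $y=y(x)$ and $v=A_ru$. By \eqref{eq:touch}, $D_kU(x)\le D_kv(y)$. Also $\nabla U(x)=\nabla v(y)$ if $U$ is differentiable at $x$. So it suffices to estimate $D_kv(y)$ and $\nabla v(y)$.

Choose $l$ with $2^{l-1}<r\le2^l$, so that $G(x)=\sum_{j\ge l}b_j(x)$. If $r=0$, we take $l=-\infty$ and $u_l=u$, and the terms with indices below $l$ are absent.

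Let $j<l$ and $i\in\{1,2\}$. The function $\nabla^iA_r\Lambda_j$ is bounded by a constant times $r^{-n}2^{-ij}$, and it vanishes outside the $6\cdot2^j$-neighbourhood of $\partial(rK)$. By \eqref{eq:Lambda} and \eqref{eq:layer},
\begin{equation}\label{eq:trace}
|\nabla^iA_rd_j(z)|\lesssim2^{j(\alpha-i)}2^{(j-l)\varepsilon}H(x)\qquad\text{for }|z-y|\le2^j.
\end{equation}
For $\alpha=1$ we write $\nabla v(y)=\sum_j\nabla A_rd_j(y)$. Using \eqref{eq:trace} for $j<l$ and \eqref{eq:d} for $j\ge l$, we get $|\nabla v(y)|\lesssim H(x)+G(x)$.

Next let $k<l$, and write
\[
D_kv=D_kA_r(u-u_k)+\sum_{j=k}^{l-1}D_kA_rd_j+D_kA_ru_l .
\]
The kernel of $D_kA_r$ is bounded by a constant times $r^{-n}$ and vanishes outside the $2^k$-neighbourhood of $\partial(rK)$. We estimate the first term by \eqref{eq:rough} and \eqref{eq:layer}. For the other terms we use \eqref{eq:taylor} with \eqref{eq:trace} and \eqref{eq:smooth}. Since $2-\alpha>\varepsilon$,
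\[
2^{-k\alpha}|D_kv(y)|\lesssim H(x)\sum_{j=k}^{l}2^{(k-j)(2-\alpha)}2^{(j-l)\varepsilon}\lesssim2^{(k-l)\varepsilon}H(x).
\]
The sum of these terms over $k<l$ is at most a constant times $H(x)$.

For $k\ge l$, we write instead
\[
D_kv=A_r(u-u_l)+\sum_{j=l}^{k-1}A_rd_j-A_{2^k}A_r(u-u_k)+D_kA_ru_k .
\]
By Lemma \ref{lem:pieces} and \eqref{eq:taylor}, the four terms at $y$ are bounded, up to constants, by
\[
2^{l\alpha}H(x),\qquad\sum_{j=l}^{k-1}2^{j\alpha}b_j(x),\qquad2^{k\alpha}b_k(x),\qquad4^k\sum_{j\ge k}2^{j(\alpha-2)}b_j(x).
\]
Hence
\[
2^{-k\alpha}|D_kv(y)|\lesssim2^{(l-k)\alpha}H(x)+\sum_{j\ge l}2^{-|j-k|\alpha}b_j(x).
\]
The sum over $k\ge l$ is at most a constant times $H(x)+G(x)$.
\end{proof}

\subsection{Conclusion of the proof}
If $\alpha=1$, then Lemmas \ref{lem:key} and \ref{lem:pointwise} give $\|\nabla U\|_p\lesssim\|H\|_p$. This is the gradient bound in \eqref{eq:goal}. Since $U^{\sharp}\lesssim\cM|\nabla U|$, we also get
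\begin{equation}\label{eq:Usharp}
\|U^{\sharp}\|_p\lesssim\|H\|_p .
\end{equation}

If $\alpha<1$, take two points with $2^{l-1}<|x-x'|\le2^l$ and write $u=(u-u_l)+\sum_{j\ge l}d_j$. Then \eqref{eq:d} and \eqref{eq:rough} give
\begin{equation}\label{eq:hajlasz}
|u(x)-u(x')|\lesssim|x-x'|^{\alpha}\big(H(x)+H(x')\big).
\end{equation}
The operator $M$ is sublinear and commutes with translations. By \eqref{eq:A1}, it follows that $U$ satisfies \eqref{eq:hajlasz} too. Thus $U^{\sharp}\lesssim H$, and \eqref{eq:Usharp} holds in this case as well.

We now apply Lemma \ref{lem:balance} a second time, to the function $U$, with $\delta=0$ and the plus sign. By Lemma \ref{lem:pointwise}, the sequence $F_k=2^{-k\alpha}|D_kU|$ satisfies
\[
\cC F\lesssim\cM\big(\cM U^{\sharp}+H+G\big).
\]
Combining \eqref{eq:osc}, Lemma \ref{lem:carleson}, Lemma \ref{lem:key} and \eqref{eq:Usharp}, we obtain
\[
\|U\|_{\alpha,p,1}\lesssim\Big\|\sum_kb_k[U]\Big\|_p\lesssim\|\cC F\|_p\lesssim\|u^{\sharp}\|_p .
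\]
This proves \eqref{eq:goal} for smooth $u$.

For a general $u\ge0$, let $\eta_t$ be a standard mollifier. Then $(u*\eta_t)^{\sharp}\le u^{\sharp}*\eta_t$, and $M(u*\eta_t)\to Mu$ in $L^p$ as $t\to0$. In particular the oscillations converge on every cube. Fatou's lemma and the weak compactness of bounded sets in $W^{1,p}$ give \eqref{eq:goal}.

Finally, let $\alpha<1$ and let $u$ change sign. The proof of \eqref{eq:hajlasz} did not use positivity, so it applies to $u*\eta_t$. That inequality is preserved by taking absolute values, whence $\||u*\eta_t|^{\sharp}\|_p\lesssim\|u^{\sharp}\|_p$. We apply \eqref{eq:goal} to $|u*\eta_t|$ and let $t\to0$. This completes the proof of Theorem \ref{thm:main}. \qed

\medskip

We now state some consequences. The first one contains the theorem of Korry \cite{Korry} and removes the link between the two fine indices.

\begin{corollary}
Let $0<\alpha<1$, $1<p<\infty$ and $1\le q_0,q_1\le\infty$. Then
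\[
M:F^{\alpha}_{p,q_0}(\R^n)\to F^{\alpha}_{p,q_1}(\R^n)
\]
is bounded. In particular, if $u,g\in L^p$ satisfy \eqref{eq:classical}, then $Mu$ belongs both to $W^{\alpha,p}$ and to the Bessel potential space of order $\alpha$. The same mapping property holds for $\alpha=1$ on non-negative functions.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:main} with the boundedness of $M$ on $L^p$ and the inclusions $F^{\alpha}_{p,1}\subset F^{\alpha}_{p,q}\subset F^{\alpha}_{p,\infty}$.
\end{proof}

The next one sharpens the conclusion of Kinnunen's theorem.

\begin{corollary}
Let $1<p<\infty$. Every $u\in W^{1,p}(\R^n)$ satisfies
\[
\|Mu\|_{1,p,1}\lesssim\|\nabla u\|_p .
\]
In particular, $M$ maps $W^{1,p}$ into $B^1_{p,p}$, which is a proper subspace of $W^{1,p}$ when $p<2$.
\end{corollary}

\begin{proof}
The function $|u|$ satisfies \eqref{eq:classical} with $\alpha=1$ and $g=C|\nabla u|$.
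\end{proof}

The last one shows that its hypothesis can be weakened to admit non-differentiable functions.

\begin{corollary}\label{cor:zygmund}
Let $u\ge0$ be continuous and compactly supported. Suppose that for some $0<\alpha\le1$,
\[
|u(x+z)+u(x-z)-2u(x)|\le C|z|^{\alpha}\qquad\text{for all }x,z\in\R^n .
\]
Then $Mu\in W^{\alpha,p}(\R^n)$ for every $1<p<\infty$. If $\alpha=1$, then $Mu$ is differentiable almost everywhere.
\end{corollary}

\begin{proof}
Averaging the hypothesis over $z\in2^kK$ shows that $u^{\sharp}$ is bounded. For large $|x|$, we have $D_ku(x)=0$ unless $2^k\gtrsim|x|$, and then $|D_ku(x)|\lesssim2^{-kn}\|u\|_1$. Thus $u^{\sharp}\in L^p$ for every $p$, and \eqref{eq:goal} applies. Continuous functions in $W^{1,p}$ with $p>n$ are differentiable almost everywhere.
\end{proof}

The hypothesis holds with $\alpha=1$ for
\[
u(x)=\eta(x)\Big(2+\sum_{k\ge1}2^{-k}\cos(2^kx_1)\Big),\qquad0\le\eta\in C_c^\infty(\R^n).
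\]
By Hardy's theorem \cite{Hardy}, this function is not differentiable at any point where $\eta>0$.

\begin{remark}
If $K$ is a Euclidean ball and $M$ is centred, then non-negative superharmonic functions satisfy $Mu=u$. For them, Theorem \ref{thm:main} says that the $F^{\alpha}_{p,q}$ norms are comparable for all $q\ge1$. This is a case of the inequalities of \cite{MW,HW}. The theorem shows that every maximal function of a function in $F^{\alpha}_{p,\infty}$, non-negative if $\alpha=1$, has the same summability as these potentials.
\end{remark}

\section{The endpoint}

We now show that for $\alpha<1$ the gain turns into a loss when the right side of the Poincar\'e inequality is only integrable. The example consists of nested generations of narrow towers, an idea we take from Dafni, Hyt\"onen, Korte and Yue \cite{DHKY}. Each generation is placed on top of the previous one, so that one function $g$ serves all of them. The maximal function also oscillates beside each tower, where there is room for disjoint cubes.

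\begin{theorem}\label{thm:endpoint}
Let $0\le\alpha<1$ and $1\le p<\infty$, with $\alpha p<n$ and $(\alpha,p)\ne(0,1)$. For every integer $N\ge2$ there are non-negative functions $u\in C_c^\infty(\R^n)$ and $g\in L^1(\R^n)$ with $\|g\|_1\lesssim1$ such that
\begin{equation}\label{eq:endpoint}
\fint_R|u-u_R|\le\ell(R)^{\alpha}\Big(\fint_Rg\Big)^{1/p}\qquad\text{for all cubes }R,
\end{equation}
while some disjoint cubes $R_i$ satisfy
\[
\sum_i|R_i|\big(\ell(R_i)^{-\alpha}\osc(Mu,R_i)\big)^p\gtrsim N .
\]
\end{theorem}

\begin{proof}
Fix a non-zero $\varphi\in C_c^\infty(Q(0,1/2))$ with $0\le\varphi\le1$. Let $\ell_1=1$ and $\cF_1=\{Q(0,1)\}$. Suppose that $\cF_k$ consists of $N_k$ disjoint cubes of side $2\ell_k$. Divide each of them into cells of side $2s_k$, where
\[
16s_k\le\ell_k\qquad\text{and}\qquad(4s_k/\ell_k)^{1-\alpha}\le4^{-k}.
\]
Let $\cF_{k+1}$ consist of the cubes of side $2\ell_{k+1}$ concentric with these cells. The number $\ell_{k+1}\le2^{-k}s_k$ is chosen after $s_k$, and it will be taken very small. We set $s_0=\infty$.

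Define $h_k$ by $N_kh_k^p\ell_k^{n-\alpha p}=1$. For $Q=Q(z,\ell_k)\in\cF_k$, let $\varphi_Q=\varphi((\cdot-z)/\ell_k)$, and put
\[
f_k=h_k\sum_{Q\in\cF_k}\varphi_Q,\qquad u=\sum_{k=1}^Nf_k .
\]
Let $\nu_k$ be the uniform probability density on $\bigcup\cF_k$. Its value there is $2^{-n}h_k^p\ell_k^{-\alpha p}$. Write $\kappa=\alpha+n(1-1/p)$, which is positive.

\emph{The Poincar\'e inequality.}
Let $R$ be a cube of side $2t$. Let $W$ be the union of the sets $R\cap Q$ over those $Q\in\cF_k$ for which $\frac12Q$ meets $R$. Each such $R\cap Q$ is a box with sides at least $\min(2t,\ell_k/2)$. We claim that
\begin{equation}\label{eq:generation}
\fint_R|f_k-(f_k)_R|\lesssim\gamma_k\,t^{\alpha}\Big(\frac1{|R|}\int_W\nu_k\Big)^{1/p},
\end{equation}
where
\[
\gamma_k=
\begin{cases}
(t/\ell_k)^{1-\alpha}&\text{if }t\le\ell_k,\\
\max(\ell_k/t,\ell_k/s_{k-1})^{\kappa}&\text{if }t>\ell_k.
\end{cases}
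\]
We may assume that $W$ is not empty. If $t\le\ell_k$, then $|W|\gtrsim|R|$ and the left side is at most a constant times $h_kt/\ell_k$. If $t>\ell_k$, the left side is at most $2h_k|W|/|R|$, and
\[
|W|/|R|\lesssim\max(\ell_k/t,\ell_k/s_{k-1})^n.
\]
In both cases \eqref{eq:generation} follows. Note that $\sum_k\gamma_k\lesssim1$.

If $t\ge4s_k$, then whole cells cover at least the fraction $2^{-n}$ of $W$. For $k<N$, the densities $\nu_k$ and $\nu_N$ give each cell the same mass. Hence $\int_W\nu_k\lesssim\int_R\nu_N$, and this is trivially true for $k=N$. If $t<4s_k$, then $\gamma_k\le4^{-k}$. Summing \eqref{eq:generation} over $k$, we obtain \eqref{eq:endpoint} with
\[
g=C\Big(\nu_N+\sum_{k=1}^N2^{-k}\nu_k\Big).
\]

\emph{The maximal function.}
The function $M\varphi$ is continuous and positive, and it tends to zero at infinity. So it is not affine on the half-space $\{x_1>2\}$. Fix a cube $R^0$ in this half-space with $c_0=\osc(M\varphi,R^0)>0$. For $2\le k\le N$ and $Q=Q(z,\ell_k)\in\cF_k$, let $R_Q=z+\ell_kR^0$.

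If $\ell_k$ is small enough, then $R_Q$ lies in the middle half of the cell containing $Q$, and it is disjoint from $Q$. The cubes $R_Q$ of all generations are then disjoint. On $R_Q$, sublinearity gives
\begin{align*}
|Mu-h_kM\varphi_Q|&\le\sum_{j<k}Mf_j+M(f_k-h_k\varphi_Q)+\sum_{j>k}Mf_j\\
&\lesssim\sum_{j<k}h_j+h_kN_k\Big(\frac{\ell_k}{s_{k-1}}\Big)^n+\ell_k^{-n}\sum_{j>k}\|f_j\|_1 .
\end{align*}
The number $N_k$ is fixed before $\ell_k$ is chosen. As $\ell_k\to0$, we have $h_k\to\infty$ because $\alpha p<n$, and $\|f_k\|_1\lesssim N_k^{1-1/p}\ell_k^{\kappa}\to0$.

We can therefore choose the numbers $\ell_k$ successively so small that $|Mu-h_kM\varphi_Q|\le c_0h_k/2$ on $R_Q$ for all $k$ and $Q$. Then $\osc(Mu,R_Q)\ge c_0h_k/2$. Each of the $N-1$ generations contributes at least a constant times $N_kh_k^p\ell_k^{n-\alpha p}=1$ to the sum in the statement.
\end{proof}

Take $p=1$ and $0<\alpha<1$ in Theorem \ref{thm:endpoint}. The pair $(u,g)$ then satisfies \eqref{eq:classical} with $\|g\|_1\lesssim1$, but any function that serves in \eqref{eq:poincare} for $Mu$ has integral at least $cN$. So Theorem \ref{thm:main} fails for $p=1$. Moreover, the maximal function on the right side of the inequality in \cite{Saari} cannot be replaced by a function of controlled $L^1$ norm.

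Taking $\alpha=0$, we obtain the following.

\begin{corollary}
For $1<p<\infty$, the maximal operator is unbounded with respect to the John--Nirenberg seminorm
\[
\|u\|_{JN_p}=\sup\Big(\sum_i|Q_i|\Big(\fint_{Q_i}|u-u_{Q_i}|\Big)^p\Big)^{1/p},
\]
where the supremum is over all families of disjoint cubes in $\R^n$.
\end{corollary}

\begin{proof}
The functions in Theorem \ref{thm:endpoint} satisfy $\|u\|_{JN_p}^p\le\|g\|_1\lesssim1$ and $\|Mu\|_{JN_p}^p\gtrsim N$.
\end{proof}

\end{document}
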